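\documentclass[a4paper,amsmath,amssymb]{revtex4}
\begin{document}

\title{\bf Dust and Radiation Quantum Perfect Fluid Cosmology: A Sharp Criterion for Equivalent Time Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the selection of the time variable in the quantum Friedmann universe with any number of perfect fluids, spatial curvature and a cosmological constant. Let $p=\alpha_*\rho$ describe the component that dominates at large scale factor. In an ever-expanding universe, we prove that the Schutz variable of a fluid with $p=\alpha\rho$, $\alpha<1$, is a good time variable if and only if $\alpha\le(1+\alpha_*)/2$. All good time variables define exactly the same quantum theory, with the same wave functions and inner product. In each of them, the late-time distribution of the scale factor is that of the classical ensemble, for every weighting function. For power-law expansion and regular wave packets, all moments are classical as well. A time variable that violates the inequality gives no unbounded expansion for any weighting function. In particular, dust time and radiation time are equivalent when $\Lambda\le0$, and have no state in common when $\Lambda>0$.
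\end{abstract}
\maketitle

\section{Introduction}

Canonical quantization of general relativity produces a wave equation that contains no time. In homogeneous cosmology a perfect fluid can supply one. In Schutz's variables~\cite{Schutz} the fluid momentum enters the constraint linearly, so the Wheeler--DeWitt equation becomes a Schr\"odinger equation~\cite{Rubakov,Lemos,Alvarenga}. Stationary solutions are superposed with a weighting function. The time variable is then judged by whether the scale factor follows the Friedmann law at late times.

This procedure leaves two questions. The first is whether the verdict depends on the weighting function. Classical behavior has been checked on explicit packets~\cite{Lemos,Alvarenga}. For general factor orderings and Poisson-like weightings, Sahota~\cite{Sahota} recovered the classical ensemble average. Wang~\cite{Wang} examined one packet for radiation and one for dust. The suitable time was the square of the fluid variable in the first case and the variable itself in the second, and the difference was attributed to the weighting function.

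The second question arises when several fluids are present, since each offers its own time and its own inner product. Pinto-Neto, Santini and Falciano~\cite{PSF} quantized dust plus radiation in radiation time. They expected dust time to give a different theory with a different Hilbert space, and the review~\cite{PF} shares that expectation. Monerat et al.~\cite{Monerat} compared five fluid times numerically. Magueijo and Gielen~\cite{Magueijo,GM} kept all the times at once and proposed an inner product on the weighting functions. Exact changes of clock are known for clocks that do not interact with the rest of the system~\cite{HSL}, but the rate of a fluid clock depends on the scale factor. Following Gotay and Demaret~\cite{GD}, Gielen and Men\'endez-Pidal~\cite{GMP} showed in solvable models that different clocks can be inequivalent. They also showed that a clock which reaches infinite volume in finite time forces a quantum recollapse.

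In this article we answer both questions, for arbitrary mixtures and arbitrary weighting functions. The main observation is that Carmona's approximation to a spectral measure~\cite{Carmona}, when regarded as a measure on all the fluid energies, does not depend on which fluid is the clock. The late-time law we obtain is an asymptotic velocity in the sense of scattering theory~\cite{DG,BCHM}, and we prove it directly for the potentials that occur here.

Section II sets up the model. Section III compares the time variables, computes the behavior of the scale factor, and applies the results to radiation and dust. Section IV contains the discussion.

\section{The Quantum Model}

Consider a Friedmann universe with $n\ge1$ non-interacting fluids $p_j=\alpha_j\rho_j$, where the $\alpha_j<1$ are distinct. In Schutz's formalism the super-Hamiltonian is~\cite{Alvarenga,PSF,Monerat}
\begin{equation}
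H=-\frac{\Pi_a^2}{24a}-6ka+\sum_{j=1}^n\frac{\Pi_j}{a^{3\alpha_j}} .
\end{equation}
We absorb a sign and the factor 24 into the variables $T_j$ conjugate to $\Pi_j$, which we also call clocks. The Wheeler--DeWitt equation is
\begin{equation}\label{wdw}
i\sum_j w_j(a)\frac{\partial\Psi}{\partial T_j}=-\frac{\partial^2\Psi}{\partial a^2}+V(a)\Psi,
\qquad w_j=a^{m_j},\quad m_j=1-3\alpha_j>-2 .
\end{equation}
We allow $V$ to be $ga^{-2}$ plus any finite real sum of powers with exponents above $-2$. This includes the curvature term $144ka^2$, a cosmological term proportional to $-\Lambda a^4$, and fluids whose amount is fixed. The constant $g$ accounts for power-law factor orderings. A term proportional to some $w_j$ can be removed by a phase, so we assume there is none.

The modes $\Psi=e^{-iE\cdot T}u_E(a)$, with $E\in\mathbb R^n$, obey
\begin{equation}\label{mode}
u_E''+U_Eu_E=0,\qquad U_E=\sum_jE_jw_j-V=c(E)\,a^{m_*}+\text{lower powers}.
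\end{equation}
Here $m_*=1-3\alpha_*$ is the largest exponent present. The coefficient $c(E)$ is either one of the $E_j$ or a nonzero constant. We write $\Omega_\pm=\{E:\pm c(E)>0\}$ and $c_+=\max(c,0)$.

At $a=0$ we impose one boundary condition, the same for all clocks.

\medskip\noindent
{\bf (B)} There is a nontrivial solution $u_E$ of (\ref{mode}), entire in $E$ and real for real $E$, which depends continuously on $E$ in each $L^2((0,1),w_jda)$. The Wronskian of $u_E$ and $u_{E'}$ vanishes at $a=0$ for all $E,E'$. Wave functions must have vanishing Wronskian with $u_E$ there.
\medskip

If $g=0$ and all exponents exceed $-1$, this covers the Dirichlet, Neumann and Robin conditions: take $u_E(0)$ and $u_E'(0)$ independent of $E$. For $g\ge-1/4$ and any allowed exponents, it covers the regular solution $u_E\sim a^{1/2+\sqrt{g+1/4}}$.

If $T_j$ is selected as time, the other variables $T_\perp$ are coordinates, with momenta $E_\perp$. The Hilbert space $\mathcal H_j$ has the norm
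\begin{equation}
\|\Psi(\tau)\|_j^2=\int_{T_j=\tau}w_j|\Psi|^2\,da\,dT_\perp .
\end{equation}
After a Fourier transform in $T_\perp$, the Hamiltonian is the family of operators
\begin{equation}
H_j(E_\perp)=w_j^{-1}\Big(-\partial_a^2+V-\sum_{l\ne j}E_lw_l\Big).
\end{equation}

Classically, $da/dT_j=\pm2\sqrt{U_E}/w_j$. Define
\begin{equation}
\frac1{\gamma_j}=1+m_j-\frac{m_*}2=\frac32(1+\alpha_*-2\alpha_j),\qquad
\xi_j(a)=\gamma_ja^{1/\gamma_j},
\end{equation}
with $\xi_j=\ln a$ if $1/\gamma_j=0$. On an expanding solution with $E\in\Omega_+$ we have $d\xi_j/dT_j\to2\sqrt{c(E)}$. Such a solution lasts for an infinite time $T_j$ exactly when
\begin{equation}\label{crit}
\alpha_j\le\frac{1+\alpha_*}{2}.
\end{equation}
We call $T_j$ {\it complete} if (\ref{crit}) holds or if $\Omega_+$ is empty.

We use two standard results. The first is the Liouville--Green theorem~\cite{Olver}. Since $m_*>-2$, for $c(E)\neq0$ equation (\ref{mode}) has solutions $|U_E|^{-1/4}\exp(\pm i\int\sqrt{U_E}\,da)(1+o(1))$ as $a\to\infty$. The corresponding formulas hold for the derivatives, and all are locally uniform in $E$. Hence on $\Omega_+$ the limit
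\begin{equation}\label{amp}
\sigma(E)^2=\lim_{a\to\infty}\big(U_E^{1/2}u_E^2+U_E^{-1/2}u_E'^2\big)
\end{equation}
is positive and continuous. Moreover, all solutions lie in $L^2(w_jda)$ near infinity precisely when $E\in\Omega_+$ and (\ref{crit}) fails. By Weyl's alternative~\cite{Weidmann}, infinity is then of limit-circle type, and otherwise it is of limit-point type. For a complete clock, almost every $H_j(E_\perp)$ is therefore self-adjoint with no condition at infinity.

The second result is the expansion theorem~\cite{GZ,KST}, which applies after a Liouville transformation. For a self-adjoint realization of $H_j(E_\perp)$ obeying (B), there is a measure $\rho_j(dE_j;E_\perp)$ such that
\begin{equation}
f\mapsto\hat f(E)=\int f\,u_E\,w_j\,da
\end{equation}
is unitary onto $L^2(\rho_j)$ and turns the operator into multiplication by $E_j$. Also, the operator restricted to a bounded interval $(0,R)$ has discrete spectrum.

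\section{Behavior of the scale factor for each time variable}

\subsection{Wave packets}

Fix $j$ and $E_\perp$, and put a wall at $a=R$. Choose $\kappa>0$, and define $r>0$ and $\theta$ by
\begin{equation}
\sqrt\kappa\,u_E(R)=r\sin\theta,\qquad u_E'(R)/\sqrt\kappa=r\cos\theta .
\end{equation}
Apply Green's identity to $u_E$ and $u_{E'}$, and let $E'\to E$ along the $j$th axis. By (B) there is no boundary term at the origin, and we get
\begin{equation}
r^2\frac{\partial\theta}{\partial E_j}=\int_0^Rw_ju_E^2\,da .
\end{equation}
The condition $\theta\equiv\theta_0\pmod\pi$ at the wall defines a self-adjoint operator $H_{R,\theta_0}$. Its spectral measure $\rho_{R,\theta_0}$ gives each eigenvalue the mass $(\int_0^Rw_ju_E^2\,da)^{-1}=(r^2\partial\theta/\partial E_j)^{-1}$. Averaging over $\theta_0\in[0,\pi)$ cancels the Jacobian and leaves $dE_j/(\pi r^2)$. Multiplying by $dE_\perp$, we obtain
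\begin{equation}\label{muR}
d\mu_R=\frac{d^nE}{\pi\,[\kappa\,u_E(R)^2+u_E'(R)^2/\kappa]} .
\end{equation}
This measure does not depend on $j$.

Now let $T_j$ be complete and let $R\to\infty$, with any choice of $\kappa(R)$. In the limit-point case, the functions in the domain of $H=H_j(E_\perp)$ that vanish at large $a$ form a core. For such a function $\psi$ and large $R$, we have $(H_{R,\theta_0}-i)^{-1}(H-i)\psi=\psi$. Hence $H_{R,\theta_0}\oplus0\to H$ in the strong resolvent sense. It follows that
\begin{equation}\label{src}
\int h\,|\hat f|^2\,d\rho_{R,\theta_0}\to\int h\,|\hat f|^2\,d\rho_j
\end{equation}
for all continuous $h(E_j)$ and $f(a)$ of compact support.

Every point of $\mathbb R^n$ has a neighborhood on which $|\hat f|\ge1$ for some $f$ supported in $(1,2)$. This has two consequences. First, (\ref{src}) implies that $\rho_{R,\theta_0}\to\rho_j$ vaguely, that is, against continuous functions of compact support. Second, Parseval's identity bounds $\rho_{R,\theta_0}$ on that neighborhood by $\int w_j|f|^2da$, uniformly in $R>2$, $\theta_0$ and $E_\perp$. Dominated convergence in $\theta_0$ and $E_\perp$ now gives
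\begin{equation}\label{mu}
\rho_j(dE_j;E_\perp)\,dE_\perp=\lim_{R\to\infty}d\mu_R=:d\mu .
\end{equation}
The left side is therefore the same for all complete clocks.

The measure is explicit on $\Omega_+$. Near $E_0\in\Omega_+$, choose $\kappa=\sqrt{c(E_0)}R^{m_*/2}$. By (\ref{amp}), $r^2/\sigma(E)^2$ is arbitrarily close to 1 when $R$ is large and $E$ is close to $E_0$. Thus
\begin{equation}\label{dens}
d\mu=\frac{d^nE}{\pi\sigma(E)^2},\qquad d\rho_j=\frac{dE_j}{\pi\sigma(E)^2}\qquad\text{on }\Omega_+ .
\end{equation}
For modes of unit amplitude this is a flat measure, of the kind proposed in~\cite{GM}.

For a weighting function $W\in L^2(\mu)$, define the wave packet
\begin{equation}\label{packet}
\Psi(a,T)=(2\pi)^{-(n-1)/2}\int W(E)\,u_E(a)\,e^{-iE\cdot T}\,d\mu(E).
\end{equation}
The integral converges pointwise for continuous $W$ of compact support, and is extended to other $W$ by continuity. By (\ref{mu}), it is the inverse Fourier and eigenfunction transform of every complete clock. We have proved the following.

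\medskip\noindent
{\bf Result 1.} {\it For every complete clock $T_j$ and every $\tau$, the map $W\mapsto\Psi|_{T_j=\tau}$ is unitary from $L^2(\mu)$ onto $\mathcal H_j$, and (\ref{packet}) is the unitary evolution in $T_j$. All complete clocks therefore have the same wave functions, the same inner product, and the same joint distribution $|W|^2d\mu$ of the fluid energies.}
\medskip

From now on $\|W\|=1$. The equivalence also relates the readings of two complete clocks $T_j$ and $T_l$. Take $W$ of compact support, and use the coordinates $s=T_j+T_l$ and $y=T_l$. This change has unit Jacobian, and $s$ is a clock with weight $w_j+w_l$. It is of limit-point type because $w_j+w_l\ge w_j$, so the proof of Result 1 applies to it.

The Hamiltonian for $s$ is $H^0-i\,w_l(w_j+w_l)^{-1}\partial_y$, where $H^0$ commutes with functions of $y$. For a smooth $\chi(T_j,T_l)$ that is bounded together with its first derivatives, it follows that
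\begin{equation}\label{flux}
\frac{d}{ds}\langle\chi\rangle_s=\int_{T_j+T_l=s}\Big(w_j\frac{\partial\chi}{\partial T_j}+w_l\frac{\partial\chi}{\partial T_l}\Big)|\Psi|^2 .
\end{equation}
Let $\chi_1(T_j)$ and $\chi_2(T_l)$ be smooth steps rising from 0 to 1. By (\ref{flux}) and Result 1, each of $\langle\chi_1\rangle_s$ and $\langle\chi_2\rangle_s$ increases by exactly 1 as $s$ runs over $\mathbb R$. Each therefore goes from 0 to 1, and $\langle\chi_1(1-\chi_2)\rangle_s\to0$ at both ends. Integrating (\ref{flux}) for this product gives
\begin{equation}
\int\chi_1'(\tau)\langle1-\chi_2\rangle_{T_j=\tau}\,d\tau=\int\chi_2'(\tau')\langle\chi_1\rangle_{T_l=\tau'}\,d\tau' .
\end{equation}
The states are norm continuous in $\tau$ and $\tau'$, so we may let the steps become sharp. General $W$ follows by density.

\medskip\noindent
{\bf Result 2.} {\it For two complete clocks and every state, the Born probabilities on the respective slices satisfy}
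\begin{equation}\label{recip}
P(T_l<\tau'\mid T_j=\tau)=P(T_j>\tau\mid T_l=\tau').
\end{equation}

This is the relation obeyed by two clocks that both advance along each history of a classical ensemble. Here it is exact at all times, including during the bounce.

\subsection{Late times}

Let $\Omega_+$ be nonempty and let $T_j=\tau$ satisfy (\ref{crit}). Put $x=\int_0^a\sqrt{w_j}\,da$ and $\phi=w_j^{1/4}\psi$. In this subsection primes denote derivatives in $x$. For fixed $E_\perp$, the Hamiltonian on $L^2(dx)$ is given by
\begin{equation}
H-E_j=-\partial_x^2-Q_E,\qquad Q_E=U_E/w_j+\text{const}\cdot x^{-2}.
\end{equation}
Let $\xi(x)$ be smooth and nondecreasing, zero for $x\le1$, and equal to $\xi_j$ for large $x$. For large $x$,
\begin{equation}\label{powers}
\xi'\propto x^{-\beta/2},\qquad Q_E\,\xi'^2=c(E)+\text{a finite sum of negative powers of }x,
\end{equation}
where $\beta=(m_*-m_j)/(1+m_j/2)$. Condition (\ref{crit}) says that $0\le\beta\le2$.

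We need a bound on derivatives. Let $X=1+\xi$ and $G=X^{N-1}\xi'$, with $N\ge1$. Integration by parts, with a cutoff at large $x$ that is then removed, gives
\[
\int G^2|\phi'|^2\le2\int G^2|\phi||\phi''|+4\int G'^2|\phi|^2 .
\]
We have $|G'|\le CX^{N-1}$. The wave equation gives $\xi'^2|\phi''|\le C(|\phi|+\sum_l|\hat E_l\phi|)$, where $\hat E_l=i\partial/\partial T_l$ and $\hat E_j=H$. Hence
\begin{equation}\label{cacc}
\|X^{N-1}\xi'\phi'\|\le C\Big(\|X^{N-1}\phi\|+\sum_l\|X^{N-1}\hat E_l\phi\|\Big).
\end{equation}
This holds for fixed $E_\perp$ and also after integration over $E_\perp$.

Fix $E_\perp$ and a value $E_j=e$ with $c=c(E)>0$, and write $Q=Q_E$. Take a unit vector $\phi$ whose spectral support lies in an interval $[e-\delta,e+\delta]$ contained in $\Omega_+$. For $0<\epsilon\le1$, put $F=\cos(\epsilon\xi)$ and $Y(\tau)=\langle F\rangle_\tau$. The continuity and virial identities read
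\begin{align}
\dot Y&=2\,\text{Im}\int F'\bar\phi\,\phi'\,dx,\label{first}\\
\ddot Y&=\langle4QF''+2Q'F'+F''''\rangle_\tau+4\,\text{Re}\,\big(\phi,F''(H-e)\phi\big).\label{second}
\end{align}
As commutator forms, both follow by integration by parts on the core used above. They extend to the domain of $H$ by (\ref{cacc}) with $N=1$ and the bounds below.

For large $x$,
\begin{equation}
4QF''+2Q'F'=-4\epsilon^2Q\xi'^2F-2\epsilon\sin(\epsilon\xi)\,\frac{(Q\xi'^2)'}{\xi'} .
\end{equation}
Now use $|\sin\epsilon\xi|\le\epsilon\xi$, equation (\ref{powers}), and $\xi/(x\xi')=O(\ln x)$. We find
\begin{equation}
|4QF''+2Q'F'+4c\epsilon^2F|\le\epsilon^2b(x),\qquad
|F''|\le C\epsilon^2,\qquad |F''''|\le\epsilon^2\big(C\epsilon+b(x)\big).
\end{equation}
Here $b$ is bounded, independent of $\epsilon$, and tends to zero at infinity. The constant $C$ depends only on $\xi$. Therefore
\begin{equation}\label{osc}
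|\ddot Y+4c\epsilon^2Y|\le C\epsilon^2\big(\delta+\epsilon+\langle b\rangle_\tau\big).
\end{equation}

By (\ref{dens}), the spectral measure of $\phi$ is absolutely continuous. The Riemann--Lebesgue lemma, applied to the eigenfunction expansion in $L^2(0,R)$, shows that the probability of $x<R$ tends to zero for each $R$. Thus $\langle b\rangle_\tau\to0$. As $\epsilon\to0$ we also have $Y(0)\to1$ and
\[
|\dot Y(0)|\le2\epsilon\,\|\sin(\epsilon\xi)\phi\|\,\|\xi'\phi'\|=o(\epsilon).
\]
Fix $q>0$ and put $\epsilon=q/\tau$. Solving the oscillator inequality (\ref{osc}) on $[0,\tau]$ gives
\begin{equation}\label{window}
\limsup_{\tau\to\infty}\big|\langle\cos(q\xi/\tau)\rangle_\tau-\cos(2q\sqrt c)\big|\le Cq^2\delta .
\end{equation}

Different energy intervals do not interfere in this limit. Let $P_1,P_2$ be the spectral projections of two disjoint compact intervals, and let $Z=P_1FP_2$. By (\ref{cacc}), $HZ-ZH=P_1[H,F]P_2$ has norm $O(\epsilon)$. Since the intervals are separated, this Sylvester equation gives $\|Z\|=O(\epsilon)$.

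The spectrum in $c\le0$ is pure point. Indeed, if $c$ is negative and independent of $E_j$, the potential tends to $+\infty$. If $c=E_j$, the potential tends to 0 and the essential spectrum is $[0,\infty)$. A vector in the pure point subspace has a precompact orbit, and on that orbit $F\to1$ uniformly as $\epsilon\to0$.

For each $\delta$, every vector can be approximated by a pure point part plus finitely many parts in disjoint intervals of width at most $2\delta$. We sum (\ref{window}) over these parts, let $\delta\to0$, and integrate over $E_\perp$ by dominated convergence. The outcome is
\begin{equation}\label{char}
\lim_{\tau\to\infty}\langle\cos(q\xi/\tau)\rangle_\tau=\int\cos\big(2q\sqrt{c_+(E)}\big)\,|W|^2d\mu .
\end{equation}
Since $\xi\ge0$, L\'evy's continuity theorem turns this into convergence in distribution.

Expectation values need control of the tails. Call a packet {\it regular} if, at $\tau=0$, the norm $\|(1+a)^N\hat E_{l_1}\cdots\hat E_{l_m}\Psi\|_j$ is finite for all $N$ and all products of the $\hat E_l$. Smooth initial data of compact support are regular. Put $X_M=X/(1+X/M)$ and apply (\ref{first}) with $F=X_M^{2N}$. This gives
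\begin{equation}
\frac{d}{d\tau}\|X_M^N\phi\|\le2N\|X^{N-1}\xi'\phi'\| .
\end{equation}
The packets $\hat E_l\Psi$ are again regular. So (\ref{cacc}), induction on $N$, and the limit $M\to\infty$ give $\|X^N\phi(\tau)\|\le C_N(1+\tau)^N$. All moments of $\xi/\tau$ are thus bounded for $\tau\ge1$, and therefore they converge.

\medskip\noindent
{\bf Result 3.} {\it Let $\Omega_+$ be nonempty and let $T_j$ satisfy (\ref{crit}). For every weighting function, $\xi_j(a)/T_j$ converges in distribution, as $T_j\to\infty$, to its classical value $2\sqrt{c_+(E)}$, with $E$ distributed according to $|W|^2d\mu$. If (\ref{crit}) is strict and the packet is regular, then for every $p>0$}
\begin{equation}\label{mom}
\lim_{T_j\to\infty}\frac{\langle a^p\rangle}{T_j^{\,p\gamma_j}}=\int\Big(\frac{2\sqrt{c_+(E)}}{\gamma_j}\Big)^{p\gamma_j}|W|^2d\mu .
\end{equation}

The weighting function thus fixes the coefficient of the expansion law, while the equations of state fix its exponent. Suppose that $\alpha_*>-1$, that (\ref{crit}) is strict, and that the packet is regular with nonzero weight in $\Omega_+$. By (\ref{mom}), a relabeled time $T=f(T_j)$ gives the Friedmann law $\langle a\rangle\sim\text{const}\cdot T^{2/(3+3\alpha_*)}$ if and only if
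\begin{equation}\label{relabel}
T\sim\text{const}\cdot T_j^{(1+\alpha_*)/(1+\alpha_*-2\alpha_j)} .
\end{equation}

\subsection{Incomplete time variables}

Now let $\Omega_+$ be nonempty and let (\ref{crit}) fail. Then $\alpha_j>\alpha_*$, so $c$ does not depend on $E_j$. Where $c>0$, the operator $H_j(E_\perp)$ needs a boundary condition at infinity, which may depend measurably on $E_\perp$.

Whatever condition is chosen, the spectrum is discrete, because infinity is of limit-circle type and the spectrum on $(0,R)$ is discrete. Where $c<0$ the spectrum is also discrete, because the potential confines. So for almost every $E_\perp$ the orbit of a state is precompact. Dominated convergence in $E_\perp$ gives
\begin{equation}\label{tight}
\lim_{R\to\infty}\ \sup_\tau P(a>R\mid T_j=\tau)=0 .
\end{equation}
This extends the quantum recollapse of~\cite{GMP} to all states of the present models.

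Suppose also that some other clock is complete, so that $\mu$ exists. We examine the packets (\ref{packet}) on the slices of $T_j$. Parseval's identity for the problem with a wall holds for any clock. Hence $\int|\hat f|^2d\mu_R=\|f\|_j^2$ for large $R$, where $f$ is continuous with compact support in $(a,E_\perp)$. Vague convergence gives $\int|\hat f|^2d\mu\le\|f\|_j^2$. Taking adjoints, we get
\begin{equation}\label{bessel}
\|\Psi(\tau)\|_j\le\|W\| .
\end{equation}
For $W$ continuous with compact support in $\Omega_+$, equation (\ref{dens}) and Plancherel's theorem give
\begin{equation}
\|\Psi(\tau)\|_j^2=\int dE_\perp\,\Big\|\int\frac{W\,u_E}{\pi\sigma^2}\,e^{-iE_j\tau}\,dE_j\Big\|^2_{L^2(w_jda)} .
\end{equation}
Since (\ref{crit}) fails, $u_E$ is bounded in $L^2(w_jda)$ on the support of $W$. By the Riemann--Lebesgue lemma and dominated convergence, the norm tends to zero as $|\tau|\to\infty$. The bound (\ref{bessel}) extends this to every $W$ supported in $\Omega_+$. On $\Omega_-$ the operators are of limit-point type, and the derivation of (\ref{mu}) applies unchanged.

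\medskip\noindent
{\bf Result 4.} {\it Let $\Omega_+$ be nonempty and $\alpha_j>(1+\alpha_*)/2$. In every unitary evolution in $T_j$ that obeys (B) and conserves the other fluid energies, every state satisfies (\ref{tight}). No weighting function and no relabeling of $T_j$ can then reproduce the classical expansion of the distribution of $a$.

If a complete clock exists, the two theories agree on $\Omega_-$. On $\Omega_+$ they have no nonzero state in common, since every packet of the complete theory supported there has $\|\Psi(\tau)\|_j\to0$.}

\subsection{Radiation ($\alpha=1/3$)}

Take radiation alone in a flat universe with $\Lambda=0$. The fluid variable $\eta$ is proportional to conformal time, and $\gamma=1$. For every regular packet, (\ref{mom}) gives
\begin{equation}
\langle a\rangle=\big[2\langle\sqrt{E_+}\rangle+o(1)\big]\,\eta ,\qquad E_+=\max(E,0).
\end{equation}
As a check, take the Neumann condition and $W\propto e^{-\lambda E}$, as in~\cite{Wang}. Then $\Psi\propto\exp[-a^2/4(\lambda+i\eta)]$ and $\langle a\rangle=\sqrt{2(\lambda^2+\eta^2)/(\pi\lambda)}$. This agrees with $2\langle\sqrt E\rangle=\sqrt{2/(\pi\lambda)}$.

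By (\ref{relabel}), the suitable time is $\eta^2$. This is the choice found in~\cite{Wang}, but it holds for every regular packet with weight at $E>0$.

\subsection{Dust ($\alpha=0$), with and without radiation}

The dust variable $t$ is proportional to cosmic time. For dust alone in a flat universe with $\Lambda=0$, we have $\gamma=2/3$. The suitable time is $t$ itself, again independently of the weighting function.

Now add radiation, and take $V=0$. Then $U_E=E_da+E_r$ and $\alpha_*=0$, so both clocks are complete. For the Neumann condition with $u_E(0)=1$ and for $E_d>0$, the modes are
\begin{equation}
u_E=\pi\big[\text{Ai}(z)\text{Bi}'(z_0)-\text{Bi}(z)\text{Ai}'(z_0)\big],\qquad z=z_0-E_d^{1/3}a,\quad z_0=-E_rE_d^{-2/3}.
\end{equation}
The Airy asymptotics and (\ref{dens}) give the common measure on $E_d>0$,
\begin{equation}
d\mu=\frac{dE_d\,dE_r}{\pi^2E_d^{1/3}\,[\text{Ai}'(z_0)^2+\text{Bi}'(z_0)^2]} .
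\end{equation}
Every packet satisfies
\begin{equation}
\int|\Psi|^2\,da\,dt\,\Big|_{\eta}=\int a\,|\Psi|^2\,da\,d\eta\,\Big|_{t}=\int|W|^2d\mu .
\end{equation}
For packets regular in the respective clock, (\ref{mom}) gives
\begin{equation}
\frac{\langle a\rangle_\eta}{\eta^2}\to\big\langle(E_d)_+\big\rangle,\qquad
\frac{\langle a\rangle_t}{(3t)^{2/3}}\to\big\langle(E_d)_+^{1/3}\big\rangle ,
\end{equation}
with the same distribution of $E_d$ in both limits.

With curvature and a cosmological constant the cases are as follows.
\begin{center}
\begin{tabular}{llll}
\hline
Model & Dominant term\ \ & Dust time\ \ & Radiation time\\
\hline
$\Lambda=0$, $k=0$ & $\alpha_*=0$ & complete & complete\\
$\Lambda=0$, $k=-1$ & $\alpha_*=-1/3$ & complete & complete\\
$\Lambda=0$, $k=1$, or $\Lambda<0$\ \ & $\Omega_+$ empty & complete & complete\\
$\Lambda>0$ & $\alpha_*=-1$ & complete & incomplete\\
\hline
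\end{tabular}
\end{center}
For $\Lambda>0$ we have $\Omega_+=\mathbb R^2$. Thus dust time and radiation time define the same quantum theory if $\Lambda\le0$, and they share no nonzero state if $\Lambda>0$.

\section{Discussion}

The suitability of a fluid variable as time is decided by the inequality (\ref{crit}), in which the weighting function does not appear. The difference between radiation and dust observed in~\cite{Wang} comes from the exponent in (\ref{relabel}), and so from the equation of state.

Among the variables that satisfy (\ref{crit}), the selection is only a choice of how to slice one wave function. Each clock has its own Hamiltonian and its own slices, but the states and the inner product are the same, and the readings are tied by (\ref{recip}). The expectation of~\cite{PSF,PF} that dust and radiation give different theories is therefore incorrect for the model studied there, and correct once $\Lambda>0$. In the five-fluid model of~\cite{Monerat}, the dust, string, domain-wall and vacuum times are all equivalent. Radiation time agrees with them only for negative vacuum energy.

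These statements compare clocks for one Wheeler--DeWitt equation and one boundary condition at $a=0$. Changing the factor ordering together with the clock changes the equation. Stiff fluids, scalar-field clocks and inhomogeneous modes are not covered. When equality holds in (\ref{crit}), the expansion is exponential, and we have obtained the limiting distribution of $(\ln a)/T_j$ but not the asymptotics of $\langle a\rangle$.

\end{document}
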